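\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remarks}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\title{\large\textbf{ON THE MASS GAP AND THE EXACT DECAY OF CORRELATIONS OF ISOTROPIC FERROMAGNETS IN A MAGNETIC FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

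\begin{document}
\maketitle

\begin{abstract}
Classical $O(N)$-invariant ferromagnets, $N\geq2$, in a uniform magnetic field $h$ are considered. Their mass gap is shown to be at least of order $|h|^{2/3}$ for small real $h$, with an explicit constant that does not depend on the temperature or on $N$. A corresponding bound holds for all complex $h$ with $\Re h\neq0$. For these models, this improves the linear bound of Lebowitz--Penrose and Fr\"ohlich--Rodriguez, in particular at the critical point. For the nearest-neighbour $O(N)$ model we also determine the exact form of the decay: at every temperature and in every real field $h\neq0$, the transverse two-point function has Ornstein--Zernike asymptotics in all directions.
\end{abstract}

\section{Aim of the Analysis and Description of the Models}

Fr\"ohlich and Rodriguez \cite{FR17} proved exponential decay of connected correlations for a large class of Lee--Yang ferromagnets in a field $h$ with $\Re h\neq0$. They also showed that, in small fields, the mass gap is at least a constant times $|\Re h|$. For the Ising model this bound is due to Lebowitz and Penrose \cite{LP74}, and much more is now known. The mass of the critical Ising model in a field is studied in \cite{CJN} for $d=2$ and in \cite{Pa} for $d\geq4$, and Ott \cite{Ott} found the sharp asymptotics of the Ising two-point function for $h>0$. For vector spins, Lees and Taggi \cite{LT} proved exponential decay of transverse correlations for all $N$, with a rate of order $h^2$. The Lee--Yang theorem for isotropic models with $N\geq4$ was recently established by Liu \cite{Liu} and Sun \cite{Sun}.

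We sharpen the theorem of \cite{FR17}, for models with a continuous symmetry, in its dependence on both the field and the distance. Theorem \ref{T:mass} replaces the exponent $1$ by $2/3$, uniformly in the temperature. It does not require the additional conditions (C1$'$), (C1$''$) imposed in \cite{FR17} on the single-spin measure. Theorem \ref{T:OZ} replaces the exponential upper bound by an asymptotic formula. To our knowledge, the linear bound was the best one available for these models at a general temperature, and the asymptotic formula was not known, outside perturbative regimes, for any $N\geq2$.

The first result rests on an inequality of Simon's type \cite{Si80} for transverse correlations \emph{in a field}. In zero field, and for $N\leq4$, such inequalities were obtained by Aizenman and Simon \cite{AS}. We use their local Ward identity, but derive the required four-point estimate from the Lee--Yang theorem. The case $N=2$ needs a separate argument, based on an identity of Heilmann and Lieb \cite{HL}. For the second result, we deduce a mixing property of the transverse spins from the Lee--Yang theorem. We then adapt the coarse-graining of Campanino, Ioffe and Velenik \cite{CIV} and the renewal construction of Ott and Velenik \cite{OV} to a setting in which no FKG inequality is available.

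The models are defined as follows. Let $d\geq2$ and $N\geq2$. We write $|x|$ for the supremum norm on $\R^d$ and $\|\cdot\|$ for Euclidean norms. Each site $x$ of a large torus $\Lambda=(\Z/L\Z)^d$ carries a spin $\ph_x=(\ph_x^1,\dots,\ph_x^N)$, and the Hamiltonian is
\begin{equation}
H=H_0-h\sum_x\ph_x^1,\qquad H_0=-\sum_{\{x,y\}}J_{xy}\,\ph_x\cdot\ph_y .
\end{equation}
On the a-priori measure $\mu_0$ and the couplings we impose the conditions
\begin{equation}\tag{C1}\label{C1}
\begin{gathered}
\mu_0\text{ is an $O(N)$-invariant probability measure on the closed unit ball},\\
\hat\mu_0(z):=\textstyle\int e^{z\ph^1}d\mu_0(\ph)\neq0\quad\text{for }\Re z\neq0,
\end{gathered}
\end{equation}
\begin{equation}\tag{C2}\label{C2}
J_{xy}=J_{yx}=J_{0,y-x}\geq0,\qquad J_{xy}=0\ \text{ unless }1\leq|x-y|\leq r,
\end{equation}
where $r\geq1$ is an integer. We set $\cJ=\sum_xJ_{0x}\|x\|^2$. For $\beta>0$ and $\bw=(w_x)\in(\mathbb C^N)^\Lambda$, let
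\[
Z(\bw)=\int\exp\Big(-\beta H_0+\sum_xw_x\cdot\ph_x\Big)\prod_xd\mu_0(\ph_x),
\]
and let $\av\cdot_\bw$ be the associated average. The thermal average $\av\cdot$ corresponds to $w_x=(\beta h,0,\dots,0)$. Writing $w=(w^1,w^\perp)$, we use the Lee--Yang property in the form
\begin{equation}\tag{C3}\label{C3}
Z(\bw)\neq0\ \text{ for }\bw\in\cT^\Lambda,\qquad\text{where }\cT=\{w\in\mathbb C^N:\Re w^1>\|\Im w^\perp\|\}.
\end{equation}

For $N=2$, \eqref{C3} follows from \eqref{C1} and \eqref{C2}; see \cite{LS}. If $\mu_0$ is the uniform measure on the unit sphere, it holds for all $N$ and $\beta$, by \cite[Theorem 1.1]{Liu}. We will also need the following extension, \cite[Corollary 1]{Sun}. For spins on the unit sphere, \eqref{C3} remains true when $-\beta H_0$ is replaced by $\sum_{x,y,k}K^k_{xy}\ph_x^k\ph_y^k$, where the $K^k$ are real symmetric matrices with
\begin{equation}\label{eq:Sun}
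K^1_{xy}\geq\max_{k\geq2}|K^k_{xy}|\quad\text{for all $x,y$, including $x=y$.}
\end{equation}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on the volume.

\section{The Mass Gap}

By Lemma \ref{L:LY} below and Montel's theorem, the one- and two-point functions converge along a subsequence of tori, locally uniformly in $\{\Re h\neq0\}$. Our statements refer to any such limit; see \cite{FR12} for questions of uniqueness. The mass gap is
\[
m(\beta,h)=-\max_{i,j}\ \limsup_{|x|\to\infty}\frac1{|x|}\log|\av{\ph_0^i;\ph_x^j}| .
\]
We denote the magnetization by $M=\av{\ph_0^1}$ and the transverse two-point function by $G_{xy}=G(y-x)=\av{\ph_x^2\ph_y^2}$, where superscripts are component indices.

\begin{thm}\label{T:mass} (A bound on the mass gap, uniform in the temperature).

\medskip\noindent
Assume \eqref{C1}--\eqref{C3}, and put $\xi(s)=6r+12(\cJ/s)^{2/3}$. For every real $h\neq0$,
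\begin{equation}\label{eq:real}
|\av{\ph_0^i;\ph_x^j}|\leq G(x)\leq4e^{-|x|/\xi(|h|)},\qquad x\in\Z^d,\ 1\leq i,j\leq N.
\end{equation}
The same holds with $6r+48\cJ M/h$ in place of $\xi(|h|)$. For every $h\in\mathbb C$ with $\Re h\neq0$,
\begin{equation}\label{eq:complex}
m(\beta,h)\geq\frac{|\Re h|}{7\,|h|\,\xi(|h|)} .
\end{equation}
\end{thm}

\begin{thm}\label{T:OZ} (Ornstein--Zernike decay).

\medskip\noindent
Let $\mu_0$ be uniform on the unit sphere, and let $J_{xy}=1$ for nearest neighbours and $J_{xy}=0$ otherwise. For all $N\geq2$, $d\geq2$, $\beta>0$ and real $h\neq0$, there are a norm $\nu$ on $\R^d$ and a positive real-analytic function $\Psi$ on $S^{d-1}$ such that, as $\|x\|\to\infty$,
\begin{equation}\label{eq:OZ}
G(x)=\frac{\Psi(x/\|x\|)}{\|x\|^{(d-1)/2}}\;e^{-\nu(x)}\,(1+o(1)).
\end{equation}
The norm $\nu$ is real-analytic away from the origin. The unit sphere of its dual norm is an analytic hypersurface with strictly positive principal curvatures.
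\end{thm}

\begin{rmk}
(i) For $|h|\leq1$, \eqref{eq:complex} gives $m(\beta,h)\geq c\,|\Re h|\,|h|^{-1/3}$, with $c$ depending only on $r$ and $\cJ$. For the XY model, the Heisenberg model and all other $O(N)$ models, the correlation length on the critical isotherm therefore diverges no faster than $h^{-2/3}$, in every dimension.

(ii) By \eqref{eq:real}, $G$ dominates all components of the connected two-point function. In Theorem \ref{T:OZ} one thus has $m(\beta,h)=\min_{|x|=1}\nu(x)$.
\end{rmk}

Theorem \ref{T:OZ} is proved in Section \ref{S:OZ}.

\medskip\noindent\textit{Proof of Theorem \ref{T:mass}.}
By symmetry we may take $\Re h>0$. We need three lemmas, the first two of which concern a finite torus.

\begin{lem}\label{L:LY} (Consequences of the Lee--Yang property).

\medskip\noindent
i) For $\bw\in\cT^\Lambda$ and $k\geq2$, one has $\Re\av{\ph_y^1\pm i\ph_y^k}_\bw\geq0$.\\
ii) For compact $\mathcal K\subset\cT$, the functions $\av{\ph_y^i}_\bw$ and $\av{\ph_y^i;\ph_z^j}_\bw$ are bounded on $\mathcal K^\Lambda$, uniformly in $y$, $z$ and $\Lambda$.\\
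iii) For $h>0$, one has $|\av{\ph_y^i;\ph_z^j}|\leq G_{yz}$.
\end{lem}

\begin{proof}
i) Add $s(\mathbf e_1\pm i\mathbf e_k)$ to $w_y$, and view $Z$ as an entire function of $s$. By \eqref{C3}, it has no zeros with $\Re s\geq0$. The integral over $\ph_y$ equals $\hat\mu_0(\sqrt{W\cdot W})$, where $W$ is the total field acting on $\ph_y$. Since $\mathbf e_1\pm i\mathbf e_k$ is a null vector, $W\cdot W$ is affine in $s$, so $Z$ has order at most $1/2$. By Hadamard's theorem, its logarithmic derivative at $s=0$ is $-\sum_n1/s_n$, where the $s_n$ are its zeros. This has non-negative real part.

ii) Let $F$ be analytic on $\cT^\Lambda$, with $\Re F\geq0$, and suppose $|F|\leq1$ at the real point $\bw^0=(\mathbf e_1)_{x\in\Lambda}$. Let $\bw\in\mathcal K^\Lambda$. As $\cT$ is open and convex, $s\mapsto F(\bw^0+s(\bw-\bw^0))$ is defined on a complex neighbourhood of $[0,1]$ that depends only on $\mathcal K$. The Schwarz lemma gives $|F(\bw)|\leq C(\mathcal K)$. Together with i), this bounds the one-point functions. Cauchy's estimate then bounds their derivatives.

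iii) We prove a more general inequality, which is needed again later. Fix two components $j\neq k$, set $\psi_x=\ph_x^j+i\ph_x^k$, and define
\begin{equation}\label{eq:P}
P(a,b)=\int\exp\Big(-\beta H_0+\sum_x(a_x\psi_x+b_x\bar\psi_x+v\cdot\ph_x)\Big)\prod_xd\mu_0(\ph_x),
\end{equation}
where $v\in\R^N$ satisfies $v^j=v^k=0$. By \eqref{C3}, part i) and $O(N)$-invariance, $P\neq0$ and $\Re\partial_{a_y}\log P\geq0$ when all $a_x,b_x$ have positive real part. A rotation in the $(j,k)$-plane shows that $P(a,b)=P(-ia,ib)$. Hence
\[
\Im\partial_{a_y}\log P\leq0\quad\text{if }\ \Im a_x>0>\Im b_x\ \text{ for all }x.
\]
The reflection $\ph^k\mapsto-\ph^k$ shows that $P$ is real at real points. Letting the imaginary parts tend to zero, we find that
\begin{equation}\label{eq:Ray}
\partial_{a_y}\partial_{a_z}\log P\leq0\leq\partial_{a_y}\partial_{b_z}\log P
\end{equation}
at every real point where $P\neq0$. (This is the Rayleigh inequality familiar from the theory of stable polynomials \cite{Br}.) For $(j,k)=(1,2)$, $v=0$ and $a_x=b_x=\beta h/2$, it reads $|\av{\ph^1_y;\ph^1_z}|\leq G_{yz}$. By symmetry, the remaining components equal $G_{yz}$ or $0$.
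\end{proof}

\begin{lem}\label{L:Simon} (Simon inequality in a field).

\medskip\noindent
Let $h>0$, $S\subset\Lambda$, $y\in S$ and $z\notin S$. Then
\begin{equation}\label{eq:Simon}
G_{yz}\leq2\beta\sum_{u\in S,\,v\notin S}J_{uv}\,(G_{yu}+G_{yv})(G_{uz}+G_{vz}).
\end{equation}
\end{lem}

This is the main step, and its proof is given in Section \ref{S:Simon}. For finite $S\subset\Z^d$, the inequality passes to the thermodynamic limit. The third lemma is a form of Mermin's inequality \cite{Me}.

\begin{lem}\label{L:MW} (Moment bounds).

\medskip\noindent
For $h>0$, in the thermodynamic limit,
\[
\beta h\sum_xG(x)\leq M,\qquad\beta h^2\sum_x\|x\|^2G(x)\leq\cJ .
\]
\end{lem}

\begin{proof}
If $\mathcal L$ generates rotations of the individual spins, invariance of $\mu_0$ gives the Ward identity
\begin{equation}\label{eq:Ward}
\av{\mathcal LF}=\beta\av{F\,\mathcal LH}.
\end{equation}
On the torus, take $\mathcal L=\sum_xf_x(\ph^1_x\,\partial/\partial\ph^2_x-\ph^2_x\,\partial/\partial\ph^1_x)$, with $f$ real. Then $\mathcal LH=\mathcal LH_0+Y$, where $Y=h\sum_xf_x\ph_x^2$. The choice $f\equiv1$, $F=\ph_0^2$ yields $M=\beta h\sum_xG(x)$. For general $f$, \eqref{eq:Ward} gives
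\[
0\leq\beta\av{(\mathcal LH-Y)^2}=\av{\mathcal L^2H_0}-hM\sum_xf_x^2+\beta h^2\sum_{x,y}f_xf_yG_{xy},
\]
and $\mathcal L^2H_0\leq\sum_{\{x,y\}}J_{xy}(f_x-f_y)^2$. Let $k=2\pi/L$. Adding the inequalities for $f_x=\cos kx_j$ and $f_x=\sin kx_j$, we obtain
\[
\beta h^2\sum_xG(x)(1-\cos kx_j)\leq\sum_xJ_{0x}(1-\cos kx_j).
\]
Divide by $k^2$ and sum over $j$. Since $G\geq0$, both claims follow from Fatou's lemma.
\end{proof}

We now return to Theorem \ref{T:mass}. Let $h>0$, and put
\[
\vartheta_n=4\beta\sum_{|u|\leq n<|v|}J_{uv}\,(G(u)+G(v)).
\]
Lemma \ref{L:Simon} shows that $G(x)\leq\vartheta_n\max_{|u|\leq n+r}G(x-u)$ whenever $|x|>n$. Let $\ell\geq2r$ be an integer. A bond $\{u,v\}$ contributes to $\vartheta_n$ for at most $|u-v|$ values of $n$. If it contributes for some $n\geq\ell$, both of its endpoints have norm at least $\ell/2$. Thus, by Lemma \ref{L:MW},
\[
\min_{\ell\leq n<2\ell}\vartheta_n\leq\frac{4\beta\cJ}{\ell}\sum_{|u|\geq\ell/2}G(u)\leq\min\Big\{\frac{16\cJ^2}{h^2\ell^3},\ \frac{4\cJ M}{h\ell}\Big\}.
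\]
Note that $\beta$ has cancelled. Let $A=\min\{4(\cJ/h)^{2/3},16\cJ M/h\}$ and $\ell=\lceil\max\{2r,A\}\rceil\leq2r+A$. Then $\vartheta_n\leq1/4$ for some $n<2\ell$. Since $n+r\leq3\ell$ and $G\leq1$, iteration gives $G(x)\leq4^{-\lfloor|x|/3\ell\rfloor}$. With Lemma \ref{L:LY} iii), this proves both assertions for real $h$.

Finally, let $h=|h|e^{i\theta_0}$, where we may assume $0\leq\theta_0<\pi/2$, and fix $\alpha\in(\theta_0,\pi/2)$. Consider the fields $|h|e^{s+i\theta}$, with $|s|\leq\pi/2$ and $0\leq\theta\leq\alpha$. On this rectangle, $\log|\av{\ph_0^i;\ph_x^j}|$ is subharmonic, and it is bounded above uniformly in $x$ by Lemma \ref{L:LY} ii). On the side $\theta=0$ we have \eqref{eq:real}, and $\xi(|h|e^s)\leq e^{\pi/3}\xi(|h|)$. The maximum principle yields
\[
\log|\av{\ph_0^i;\ph_x^j}|\leq C-\frac{|x|}{e^{\pi/3}\xi(|h|)}\,\cos s\ \frac{\sinh(\alpha-\theta)}{\sinh\alpha}.
\]
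Set $(s,\theta)=(0,\theta_0)$, let $|x|\to\infty$, and then let $\alpha\nearrow\pi/2$. Since $\sinh(\frac\pi2-\theta_0)\geq\cos\theta_0$ and $e^{\pi/3}\sinh\frac\pi2<7$, we obtain \eqref{eq:complex}. \hfill$\square$

\section{The Simon Inequality}\label{S:Simon}

\noindent\textit{Proof of Lemma \ref{L:Simon} for $N\geq3$.}
The field does not break the rotation symmetry in the $(2,3)$-plane. Put
\[
T_{uv}=\av{\ph_y^2\ph_u^2\,\ph_v^3\ph_z^3}.
\]
Expanding the Boltzmann factor into monomials shows that $T_{uv}\geq0$. As in \cite{AS}, apply \eqref{eq:Ward} to $F=\ph_y^2\ph_z^3$, with $\mathcal L$ the generator of $(2,3)$-rotations of the spins in $S$. This gives
\begin{equation}\label{eq:AS}
G_{yz}=\beta\sum_{u\in S,\,v\notin S}J_{uv}\,(T_{uv}-T_{vu}).
\end{equation}

Now use \eqref{eq:P} with $\psi=\ph^2+i\ph^3$ and with the real field $\beta h\mathbf e_1$. Evaluate \eqref{eq:Ray} at $a=0$, $b=\delta_u+\delta_v$. By rotation invariance, only monomials containing as many factors $\psi$ as factors $\bar\psi$ contribute. With $X=\bar\psi_u+\bar\psi_v$, the first inequality in \eqref{eq:Ray} therefore becomes
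\[
\tfrac12\av{\psi_y\psi_zX^2}\leq\av{\psi_yX}\av{\psi_zX}=4(G_{yu}+G_{yv})(G_{uz}+G_{vz}).
\]
An $O(2)$-invariant tensor of rank four is a combination of the three pairings of its indices. Consequently $\av{\psi_y\psi_z\bar\psi_u\bar\psi_v}=4(T_{uv}+T_{vu})$, and the left side above equals $4(T_{uu}+T_{uv}+T_{vu}+T_{vv})$. Hence $T_{uv}\leq(G_{yu}+G_{yv})(G_{uz}+G_{vz})$, and \eqref{eq:Simon} follows from \eqref{eq:AS}. \hfill$\square$

\medskip
For $N=2$ no continuous symmetry survives the field. We use matching polynomials instead. For a finite graph $\Gamma$ with edge weights $\lambda_{pq}\geq0$ and vertex variables $X_p$, let
\[
\cM_\Gamma=\exp\Big(-\sum_{\{p,q\}}\lambda_{pq}\,\partial_p\partial_q\Big)\prod_pX_p,\qquad\partial_p=\partial/\partial X_p .
\]
The identity of Heilmann and Lieb \cite{HL} states that
\begin{equation}\label{eq:HL}
\partial_p\cM_\Gamma\,\partial_q\cM_\Gamma-\cM_\Gamma\,\partial_p\partial_q\cM_\Gamma=\sum_{\omega:p\to q}\lambda(\omega)\,\cM_{\Gamma\setminus\omega}^2 .
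\end{equation}
Here $\omega$ runs over self-avoiding paths, $\lambda(\omega)$ is the product of the edge weights along $\omega$, and $\Gamma\setminus\omega$ is obtained by deleting the vertices of $\omega$. To verify it, call the left side $\Delta^\Gamma_{pq}$. The recursion $\cM_\Gamma=X_p\cM_{\Gamma\setminus p}-\sum_{p'}\lambda_{pp'}\cM_{\Gamma\setminus\{p,p'\}}$ gives $\Delta^\Gamma_{pq}=\sum_{p'}\lambda_{pp'}\Delta_{p'q}^{\Gamma\setminus p}$ for $p\neq q$, while $\Delta^\Gamma_{qq}=\cM^2_{\Gamma\setminus q}$.

\medskip\noindent\textit{Proof of Lemma \ref{L:Simon} for $N=2$.}
Let $\psi=\ph^1+i\ph^2$. By \eqref{C1} and Hadamard's theorem,
\[
\int e^{a\psi+b\bar\psi}d\mu_0=\hat\mu_0(2\sqrt{ab})=\prod_k(1+\kappa_kab),\qquad\kappa_k>0 .
\]
The function \eqref{eq:P} can thus be written as
\[
P(a,b)=\exp\Big(\frac\beta2\sum_{u,v}J_{uv}\,\partial_{a_u}\partial_{b_v}\Big)\prod_x\prod_k(1+\kappa_ka_xb_x).
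\]
Let $P_n$ be the polynomial obtained by keeping only the factors with $k\leq n$. Its coefficients are non-negative and increase to those of $P$, so $P_n\to P$ locally uniformly.

Define a graph $\Gamma$ with vertices $(x,k,\pm)$, $x\in\Lambda$, $k\leq n$; we say that these lie above $x$. Join $(x,k,+)$ to $(x,k,-)$ with weight $1/\kappa_k$. For $u\neq v$, join $(u,k,+)$ to $(v,l,-)$ with weight $\beta J_{uv}/2$. Then $P_n(a,b)$ is a non-zero multiple of $\cM=\cM_\Gamma$, evaluated at $X_{(x,k,+)}=a_x$ and $X_{(x,k,-)}=-b_x$.

From now on, all polynomials are evaluated at the real point corresponding to $a_x=b_x=\beta h/2$, where $\cM\neq0$. Let $D_x$ be the sum of $\partial_p$ over the vertices $p$ above $x$. It corresponds to $\partial_{a_x}-\partial_{b_x}$, which inserts $2i\ph_x^2$ in $P$. Since $P_n(a,b)=P_n(b,a)$, we have
\[
D_x\cM=0,\qquad G^{(n)}_{xx'}:=-\frac{D_xD_{x'}\cM}{4\cM}\longrightarrow G_{xx'} .
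\]
Summing \eqref{eq:HL} over $p$ above $y$ and $q$ above $z$ gives
\begin{equation}\label{eq:paths}
4\cM^2G^{(n)}_{yz}=\sum_{\omega:y\to z}\lambda(\omega)\,\cM^2_{\Gamma\setminus\omega}\leq\sum_{u\in S,\,v\notin S}\Sigma_{uv},
\end{equation}
where $\Sigma_{uv}$ is the contribution of the paths that use an edge above $\{u,v\}$.

To estimate $\Sigma_{uv}$, add to $\Gamma$ a vertex $*$ with $X_*=0$, joined with weight $1$ to every vertex above $u$ or $v$. The new graph $\Gamma^*$ has the matching polynomial $\cM^*=-(D_u+D_v)\cM$, which vanishes at our point. For $\Gamma^*$, the left side of \eqref{eq:HL} therefore factorizes:
\[
\sum_{\omega^*:y\to z}\lambda(\omega^*)\,\cM^2_{\Gamma^*\setminus\omega^*}=D_y\cM^*\,D_z\cM^*=16\cM^2\,(G^{(n)}_{yu}+G^{(n)}_{yv})(G^{(n)}_{uz}+G^{(n)}_{vz}).
\]
Given a path $\omega$ contributing to $\Sigma_{uv}$, replace its first edge above $\{u,v\}$ by a two-step detour through $*$. The map $\omega\mapsto\omega^*$ is injective, $\Gamma^*\setminus\omega^*=\Gamma\setminus\omega$, and $\lambda(\omega)=\frac12\beta J_{uv}\lambda(\omega^*)$. As all terms are non-negative,
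\[
\Sigma_{uv}\leq8\beta J_{uv}\,\cM^2\,(G^{(n)}_{yu}+G^{(n)}_{yv})(G^{(n)}_{uz}+G^{(n)}_{vz}).
\]
Insert this into \eqref{eq:paths} and let $n\to\infty$. \hfill$\square$

\section{Ornstein--Zernike Decay}\label{S:OZ}

This section contains the proof of Theorem \ref{T:OZ}. We fix $\beta,h>0$, and constants may now depend on $\beta,h,N$ and $d$. Write $\zeta_u=\ph_u^\perp\in\R^{N-1}$, let $\mu^\perp$ be its law under $\mu_0$, and put $B_n=\{|x|\leq n\}$. A \emph{pinning} $\mathfrak a$ prescribes values $\zeta_v$, with $\|\zeta_v\|<1$, on a finite set of sites. The starting point is that pinning preserves the Lee--Yang property.

\begin{lem}\label{L:mix} (Mixing of the transverse spins).

\medskip\noindent
The law of $\zeta$ converges as $L\to\infty$. In the limit, the law of $\zeta_u$, given a pinning $\mathfrak a$ of other sites, has a density $p(\zeta_u|\mathfrak a)\in[c,C]$ with respect to $\mu^\perp$, continuous in $\zeta_u$ and in the pinned values. If $\mathfrak a$ and $\mathfrak a'$ have the same restriction to $u+B_n$, then
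\begin{equation}\label{eq:mix}
|\log p(\zeta_u|\mathfrak a)-\log p(\zeta_u|\mathfrak a')|\leq Ce^{-cn}.
\end{equation}
\end{lem}

\begin{proof}
The bounds $c\leq p\leq C$ and continuity are clear on a torus. We prove \eqref{eq:mix} for two systems on possibly different tori, both of side larger than $2n+3$. This also yields uniform convergence of the densities as $L\to\infty$, and hence the lemma. We may assume $n\geq2$.

A pinned spin has the form $\ph_v=(\sigma_v\rho_v,\zeta_v)$, where $\sigma_v=\pm1$ and $\rho_v=(1-\|\zeta_v\|^2)^{1/2}$. Its a-priori measure is the limit, as $b\to\infty$, of the normalized measures proportional to
\[
e^{-b\|\ph^\perp-\zeta_v\|^2}d\mu_0=\text{const.}\ e^{b(\ph^1)^2+2b\,\zeta_v\cdot\ph^\perp}d\mu_0 .
\]
The first term in the last exponent is compatible with \eqref{eq:Sun}, and the second is a real transverse field. By Hurwitz's theorem, the pinned partition function $Z_{\mathfrak a}(\bw)$ has no zeros in $\cT^\Lambda$.

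At unpinned sites, the proof of Lemma \ref{L:LY} i) applies without change. At a pinned site $v$, write $Z_{\mathfrak a}=A_+e^{\rho_vw^1_v}+A_-e^{-\rho_vw_v^1}$; the field $w_v^\perp$ only contributes a non-zero factor, so we set it to zero. Letting $w_v^1\to+\infty$ and using Hurwitz's theorem, we see that $A_+\neq0$. The absence of zeros for $\Re w_v^1>0$ then forces $|A_-|\leq|A_+|$, so $\Re\av{\sigma_v}_\bw\geq0$. As in Lemma \ref{L:LY} ii), the functions $\av{\ph_v}_\bw$, $\av{\sigma_v}_\bw$ and their first derivatives are bounded on $\mathcal K^\Lambda$, uniformly in $\Lambda$ and $\mathfrak a$.

In addition to $\mathfrak a$, pin $\zeta_u=\mathbf n\sin\alpha$, where $\|\mathbf n\|=1$ and $0\leq\alpha<\pi/2$. Let $F_{\mathfrak a}(z)$ be the derivative of $\log Z_{\mathfrak a,\zeta_u}$ with respect to $\alpha$, in the uniform magnetic field $z$. With $W=\beta(z\mathbf e_1+\sum_{v\sim u}\ph_v)$,
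\[
F_{\mathfrak a}(z)=\av{-\sigma_uW^1\sin\alpha+\mathbf n\cdot W^\perp\cos\alpha}.
\]
Since $\av{\sigma_u\ph_v^1}=\av{\sigma_u}\av{\ph_v^1}+\partial\av{\sigma_u}/\partial w_v^1$, the functions $F_{\mathfrak a}$ are analytic in $\{\Re z>0\}$ and bounded on its compact subsets, uniformly in $\Lambda,\mathfrak a,\mathbf n$ and $\alpha$.

For large real $z$ we use Dobrushin's comparison theorem \cite{Do} for the Wasserstein distance. Given its neighbours, a spin has a total variance that tends to zero as $z\to\infty$, uniformly over neighbouring spins in the unit ball. This is clear for an unpinned spin. For a pinned spin in the total field $W$, the variance is $\rho_v^2/\cosh^2(\rho_vW^1)\leq(W^1)^{-2}$. The influence coefficient of each neighbour is at most $\beta$ times the supremum of this variance. It is therefore at most $1/(4d)$ when $z\geq z_0$, for a suitable $z_0$. After summing over $\sigma_u$, the function $F_{\mathfrak a}(z)$ is the expectation of a Lipschitz function of the neighbours of $u$. Conditioning on the spins outside $u+B_n$, we conclude that
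\[
|F_{\mathfrak a}(z)-F_{\mathfrak a'}(z)|\leq C2^{-n},\qquad z\in[z_0,z_0+1].
\]
In the spirit of \cite{LP74,FR17}, the two-constants theorem now gives $|F_{\mathfrak a}(h)-F_{\mathfrak a'}(h)|\leq Ce^{-cn}$. Integrating over $\alpha$, we find that $\log(Z_{\mathfrak a,\zeta_u}/Z_{\mathfrak a,0})$ changes by at most $Ce^{-cn}$ when $\mathfrak a$ is replaced by $\mathfrak a'$. Since $p(\zeta_u|\mathfrak a)=Z_{\mathfrak a,\zeta_u}/\int Z_{\mathfrak a,\zeta}\,d\mu^\perp(\zeta)$, this proves \eqref{eq:mix}.
\end{proof}

Next, we pass to the Edwards--Sokal representation of the Ising variables embedded in one transverse component \cite{ES,Wo}. Let $\eta_u=\ph_u^2$. Given $\zeta$, declare each edge $uv$ open, independently, with probability
\[
q_{uv}=1-e^{-2\beta(\eta_u\eta_v)_+}.
\]
Open edges are of two types. Let $\chi$ be the indicator function of $[\frac12,1]$, and let $q_*=\frac12(1-e^{-\beta/2})$. An edge is \emph{special} with probability $q_*\chi(\eta_u)\chi(\eta_v)$, which is at most $q_{uv}/2$; the other open edges are \emph{ordinary}. We denote the joint law by $\PP$, the open cluster of the origin by $\cC$, and we put $\tau(x)=\PP(x\in\cC)$. Then
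\begin{equation}\label{eq:FK}
\begin{gathered}
G(x)=2\,\mathbb E\big[\eta_0\eta_x\,1\{x\in\cC,\ \eta_0>0\}\big]\leq\tau(x),\\
\tau(x)\leq\beta^2\sum_{u\sim0,\ v\sim x}G_{uv}\qquad(|x|\geq2).
\end{gathered}
\end{equation}
On a torus, the first line is the Edwards--Sokal identity for the signs $s_u$ of $\eta_u$, which have conditional couplings $\beta|\eta_u\eta_v|$. The second follows by applying the mean-field bound $\av{s_0s_x}\leq\sum_{u\sim0}\beta|\eta_0\eta_u|\av{s_us_x}$ for this Ising model at both endpoints. The second line passes to the limit $L\to\infty$, so $\tau$ decays exponentially by Theorem \ref{T:mass}. Hence $\cC$ is almost surely finite, and the first line passes to the limit as well.

For $f\geq0$ on $\Z^d$, write $\hat f(t)=\sum_xf(x)e^{t\cdot x}$. By \eqref{eq:FK}, $\hat G$ and $\hat\tau$ are finite on the same convex set. Let $\cW$ be its closure. It is symmetric and contains a neighbourhood of $0$. It is compact, because $\tau(x)\geq e^{-C|x|}$ by the lower bound on $p$. We define the norm
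\[
\nu(x)=\max_{t\in\cW}t\cdot x .
\]
For $0<\varepsilon<1$, the function $\hat\tau$ is bounded on $(1-\varepsilon)\cW$, and so
\begin{equation}\label{eq:tau}
\tau(x)\leq C_\varepsilon e^{-(1-\varepsilon)\nu(x)}.
\end{equation}

Fix $t\in\partial\cW$; constants may depend on $t$. Let $e$ be a unit lattice vector maximizing $t\cdot e$, and call $t\cdot u/t\cdot e$ the \emph{height} of $u$. The heights of neighbouring sites differ by at most $1$. Choose $\delta\in(0,\frac18]$ with $t\cdot e>\delta\nu(e)$, and set
\[
\cY_\delta=\{u\in\R^d:t\cdot u\geq\delta\nu(u)\},\qquad\cV=\{0,e\}\cup(2e+\cY_\delta).
\]
The set $\cY_\delta$ is a convex cone with $e$ in its interior, and $\cV+\cV\subset\cV$. Comparing heights, one checks that
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{$(0,e)$ is the only lattice edge between $-\cV$ and $e+\cV$,}\\
\text{and no site outside these two sets has neighbours in both.}
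\end{gathered}
\end{equation}
Suppose $x\in\cC$. A \emph{junction} is a special edge $(z,z+e)$ of $\cC$ such that
\[
\cC\subset(z-\cV)\cup(z+e+\cV),\qquad0\in z-\cV,\qquad x\in z+e+\cV .
\]

\begin{lem}\label{L:junc} (Abundance of junctions).

\medskip\noindent
For all $x\in\Z^d$,
\[
\PP\big(x\in\cC,\ \eta_0>0,\ \cC\text{ has fewer than $c|x|$ junctions}\big)\leq Ce^{-t\cdot x-c|x|}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:tau}, we may assume that $|x|$ is large and $t\cdot x\geq\nu(x)/2$. Put $\varepsilon=1/104$, and write $U_K=\{\nu\leq K\}$, where $K$ is a large constant.

\medskip\noindent\textit{Step 1: a skeleton.}
Set $z_0=0$ and $K'=(1+\varepsilon/2)K$. Given $z_0,\dots,z_{i-1}$, let $A_i=\bigcup_{j<i}(z_j+U_{K'})$. Look for a site $z\in\cC\setminus A_i$ that has a neighbour in some $z_j+U_{K'}$, $j<i$, and that is joined to the complement of $z+U_K$ by an open path avoiding $A_i$. If there is none, stop. Otherwise choose such a site with $j$ minimal, breaking ties lexicographically, call it $z_i$, and call $z_j$ its parent.

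This produces a tree whose edges have $\nu$-length at most $(1+\varepsilon)K$. Every site of $\cC$ lies within $\nu$-distance $3K$ of one of its vertices, as one sees by following an open path from that site until it first enters $\bigcup_j(z_j+U_{K'})$. The index of the parent of $z_i$ is non-decreasing in $i$. Hence there are at most $(CK^d)^n$ possibilities for the first $n$ steps.

For given $z_1,\dots,z_n$, the $n$ required connections, stopped upon leaving $z_i+U_K$, take place in deterministic sets. These sets have at most $CK^d$ sites each and are at mutual distance at least $cK$. By \eqref{eq:mix} and the chain rule for densities, the probability that all $n$ connections occur is at most $2^n$ times the product of their probabilities. Each of these is at most $e^{-(1-\varepsilon)K}$, by \eqref{eq:tau}. For $K$ large enough, the tree thus has $n$ or more edges with probability at most $e^{-(1-2\varepsilon)Kn}$. Outside an event of probability $e^{-(1+\varepsilon)t\cdot x}$, it has at most $(1+4\varepsilon)t\cdot x/K$ edges, and total $\nu$-length at most $(1+6\varepsilon)t\cdot x$. We discard the exceptional event.

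\medskip\noindent\textit{Step 2: necks.}
Traverse the whole tree, from $0$ to a vertex within $\nu$-distance $3K$ of $x$, using the edges between these two vertices once and all others twice. Then go straight to $x$. The resulting polygonal curve has $\nu$-length at most $(1+12\varepsilon)t\cdot x+6K\leq\frac98t\cdot x$. Along the curve, consider
\[
\Theta=t\cdot(\text{position})-2\delta\cdot(\text{$\nu$-length travelled}).
\]
This function starts at $0$ and ends above $\frac12t\cdot x$. On a segment with increment $\Delta$, it decreases by at most $\nu(\Delta)-t\cdot\Delta$. These quantities are non-negative and sum to at most $\frac18t\cdot x$. Hence the levels in $(0,\frac12t\cdot x)$ attained exactly once have measure at least $\frac14t\cdot x$. If $y$ is the point at which such a level is attained, the earlier part of the curve lies in $y-\cY_{2\delta}$ and the later part lies in $y+\cY_{2\delta}$.

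Put $\cN=\cY_{2\delta}+U_{4K}$, and call a site $z$ a \emph{neck} if $\cC\subset z+(\cN\cup-\cN)$. A lattice site nearest to such a point $y$ is a neck. Thus, for any large constant $D$, we can select $n\geq c(D)|x|$ necks whose values $t\cdot z$ lie in $[D,t\cdot x-D]$ and differ pairwise by at least $D$.

\medskip\noindent\textit{Step 3: turning necks into junctions.}
For $u\in\cN$ one has $t\cdot u-\delta\nu(u)\geq\delta\nu(u)-CK$. Therefore,
\begin{equation}\label{eq:deep}
\text{for each $R$: }\quad u+B_R\subset3e+\cY_\delta\subset e+\cV\quad\text{if $u\in\cN$ and $|u|$ is large enough.}
\end{equation}
Fix an integer $R_0$ such that \eqref{eq:deep} holds with $R=1$ for $|u|>R_0$. There is a finite connected set $F^+\subset\Z^d\cap(e+\cV)$ containing $e$ and all sites $u\in\cN$ with $|u|=R_0+1$. Indeed, by convexity, each such $u$ can be joined inside $3e+\cY_\delta$ to a large multiple of $e$. Put $F=F^+\cup\{0\}\cup(-F^+)$, and take $D$ large compared with the size of $F$.

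Let $I$ consist of $k$ of the selected necks. For each $z\in I$, modify the configuration as follows. On $z+F$, give $\zeta$ arbitrary values with $\eta\geq\frac12$. Open all edges with both endpoints in $z+F$, making $(z,z+e)$ special and the others ordinary. Close all other edges with an endpoint in $z+B_{R_0}$ or in $(z+F)\setminus\cC$.

Any path of $\cC$ entering $z+B_{R_0}$ does so from a site of $z+F$. Such a path exists, because $\cC\setminus(z+B_{R_0})\subset z\pm(e+\cV)$, with $0$ and $x$ on opposite sides. Hence the new cluster has vertex set $(\cC\setminus(I+B_{R_0}))\cup(I+F)$, and it still contains $0$ and $x$. By \eqref{eq:deep} and the choice of $D$, each $(z,z+e)$, $z\in I$, is a junction of the new cluster. Also by \eqref{eq:deep}, any junction of the new cluster farther than a suitable constant from $I$ was a junction before, since the removed sites satisfy its cone condition. The modification thus creates at most $C_1k$ junctions.

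The modification costs at most a factor $C^k$ in probability. To see this, condition on all variables except $\zeta$ on $I+F$ and the states of the edges meeting $I+(F\cup B_{R_0})$. The conditional density of these $\zeta$ lies between $c^k$ and $C^k$. Every closed edge has probability at least $e^{-2\beta}$, and every edge inside $z+F$ has its prescribed state with probability at least $q_*$. For an open edge of $\cC$ that is retained, the new values of $\eta$ lower the probability of its state by at most a factor $4$. Finally, $\mu^\perp(\eta\geq\frac12)>0$, and there are at most $C^k$ possibilities for the old edge states.

Let $k=\lfloor\alpha n\rfloor$, for small $\alpha>0$. Let $E$ be the event that $x\in\cC$, $\eta_0>0$, the $n$ necks exist, and there are fewer than $k$ junctions. A modified configuration has at most $(C_1+1)k$ junctions, so it arises from at most $2^{(C_1+1)k}$ sets $I$. Summing over $I$, we get
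\[
\binom nk\PP(E)\leq C^k\tau(x).
\]
Since $\binom nk\geq\alpha^{-k}$, a small $\alpha$ gives $\PP(E)\leq e^{-k}\tau(x)$. The lemma follows from \eqref{eq:tau}, applied with a sufficiently small parameter.
\end{proof}

\noindent\textit{Proof of Theorem \ref{T:OZ}.}
We first derive an exact renewal formula for $G$. If $\cC$ has $n\geq1$ junctions, their removal splits it into pieces $\gamma_0,\dots,\gamma_n$, ordered by height. Each piece has an entrance $a$ and an exit $b$, and the next piece has entrance $b+e$. The first entrance is $0$, and the last exit is $x$. All pieces but the first lie in $a+\cV$, all but the last lie in $b-\cV$, and no piece has a junction between its own entrance and exit. Since $\cV+\cV\subset\cV$, every sequence of pieces with these properties arises from exactly one cluster.

Let $\bar\gamma_i$ consist of the sites of $\gamma_i$ and their neighbours, omitting those that belong to other pieces. By \eqref{eq:sep}, these sets are disjoint. We regard the values of $\zeta$ on $\bar\gamma_i$ as part of the piece $\gamma_i$. Decompose the expectation in \eqref{eq:FK} according to the pieces. The factor $\eta_0\eta_x$ and the probabilities of all edges meeting $\cC$ factorize over the pieces, because a junction has the product weight $q_*\chi(\eta_b)\chi(\eta_{b+e})$. What remains is the joint density of $\zeta$,
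\begin{equation}\label{eq:chain}
p(\gamma_0)\prod_{i=1}^np(\gamma_i\,|\,\gamma_0,\dots,\gamma_{i-1}).
\end{equation}

Consider two possible pasts of $\gamma_i$ that share their last $k$ pieces, and let $a$ be the entrance of $\gamma_i$. The two pinnings differ only at sites whose height is at least $k$ below that of $a$. By the cone condition, such sites are at distance at least $c(|u-a|+k)-C$ from any $u\in\bar\gamma_i$. Summing \eqref{eq:mix} over $u$, we see that the two conditional densities of $\gamma_i$ differ by a factor at most $\exp(Ce^{-ck})$.

For $0\leq k<i$, let $p_{i,k}$ be the infimum of the conditional density of $\gamma_i$ over all pasts ending with $\gamma_{i-k},\dots,\gamma_{i-1}$. Let $p_{i,i}$ be the actual conditional density, and put $p_{i,-1}=0$. Expand each factor in \eqref{eq:chain} as
\[
p_{i,i}=\sum_{k_i=0}^i(p_{i,k_i}-p_{i,k_i-1}).
\]
The term with index $k_i$ is non-negative and depends only on $\gamma_{i-k_i},\dots,\gamma_i$. Call the junction preceding $\gamma_j$ a \emph{renewal} if $k_i\leq i-j$ for all $i\geq j$. At a renewal, the total weight factorizes. Moreover, whether a junction between two given renewals is itself a renewal depends only on the data between them. Summing over the blocks between consecutive renewals, we obtain
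\begin{equation}\label{eq:renewal}
G=f_0+f_-*\Big(\sum_{l\geq0}f^{*l}\Big)*f_+ .
\end{equation}
Here $f_0$ is the contribution without renewals. The functions $f_-,f,f_+\geq0$ are the weights of an initial, an intermediate and a final block, as functions of their displacements.

Pieces consisting of one site show that $f_\pm\not\equiv0$. The support of $f$ consists of vectors of height at least $1$. It contains $le$ and all its neighbours when $l$ is large: take a single piece, consisting of a path of ordinary edges, with $k_i=0$.

We next show that $\hat f_0,\hat f_\pm$ and $\hat f$ are finite near $t$. Given the pieces, the $k_i$ may be viewed as independent random variables, and $k_i\leq k$ has probability at least $\exp(-Ce^{-ck})$. Dominate them by an i.i.d.\ sequence with this distribution function. Starting from an index $j$, test the conditions $k_i\leq i-j$ successively. With probability at least $c$ all tests succeed, and the first failure occurs at $i=j+l$ with probability at most $Ce^{-cl}$. After a failure at $i$, restart at $i+1$, independently of the past. It follows that the distance from any index to the next renewal has an exponential tail. In particular, $n$ junctions include at most two renewals with probability at most $Ce^{-cn}$. Together with Lemma \ref{L:junc} and \eqref{eq:tau}, this gives
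\[
(f_0+f_-*f_++f_-*f*f_+)(x)\leq Ce^{-t\cdot x-c|x|}.
\]
Hence all four transforms are finite, and analytic, in a neighbourhood of $t$.

By \eqref{eq:renewal}, for $s$ in this neighbourhood, $\hat G(s)<\infty$ if and only if $\hat f(s)<1$. Since $t\in\partial\cW$, we have $\hat f(t)=1$. The properties of the support of $f$ show that $\log\hat f$ has a non-zero gradient and a positive definite Hessian. Near $t$, the set $\partial\cW=\{\hat f=1\}$ is therefore analytic, with strictly positive principal curvatures. As $t$ was arbitrary, this holds on all of $\partial\cW$. Consequently the point $s=s(x)\in\partial\cW$ with $s\cdot x=\nu(x)$ is unique and depends analytically on $x\neq0$.

Let $s=s(x)$ lie in a small compact neighbourhood of $t$. Then $f_s(y)=f(y)e^{s\cdot y}$ is a strongly aperiodic probability distribution on $\Z^d$ with exponential tails. Its mean $v$ is a positive multiple of $x$; let $\Sigma$ be its covariance matrix. The local central limit theorem applies uniformly in $s$. So does the bound
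\[
f_s^{*l}(y)\leq Cl^{-d/2}\exp\big(-c\min\{\|y-lv\|^2/l,\ \|y-lv\|\}\big),
\]
obtained from it by exponential tilting. Summing over $l$, as in \cite{NS}, we find, uniformly for $\|y-x\|\leq\|x\|^{1/4}$,
\[
\sum_lf_s^{*l}(y)=\Big(\frac{\|v\|}{2\pi\|x\|}\Big)^{(d-1)/2}\frac{1+o(1)}{\sqrt{(v\cdot\Sigma^{-1}v)\det\Sigma}} .
\]
For all $y$, the left side is at most $1$, because the height increases at every step. Multiply \eqref{eq:renewal} by $e^{s\cdot x}=e^{\nu(x)}$, and use the exponential decay of $f_0(y)e^{s\cdot y}$ and $f_\pm(y)e^{s\cdot y}$. This gives \eqref{eq:OZ}, with
\[
\Psi(x/\|x\|)=\Big(\frac{\|v\|}{2\pi}\Big)^{(d-1)/2}\frac{\hat f_-(s)\,\hat f_+(s)}{\sqrt{(v\cdot\Sigma^{-1}v)\det\Sigma}},
\]
which is positive and analytic. Finitely many such neighbourhoods cover $\partial\cW$, and the expressions for $\Psi$ agree on their overlaps, by \eqref{eq:OZ} itself. \hfill$\square$

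\section{Epilogue}

Theorem \ref{T:OZ} settles the dependence of the transverse two-point function on the distance. For the longitudinal function we obtain only the upper bound $|\av{\ph_0^1;\ph_x^1}|\leq G(x)$.

The dependence on the field in Theorem \ref{T:mass} is probably not optimal. The two sums in Lemma \ref{L:MW} suggest the bound
\begin{equation}\label{eq:conj}
m(\beta,h)\geq c\sqrt{hM},\qquad0<h\leq1,
\end{equation}
uniformly in $\beta$. This would agree with the exponent $1/2$ given by spin-wave theory in an ordered phase, and with the exponent $8/15$ given by scaling theory at the Kosterlitz--Thouless point. Theorem \ref{T:mass} implies \eqref{eq:conj} when $M\leq Ch^{1/3}$, but we have not proved \eqref{eq:conj} in general. The loss occurs in passing from \eqref{eq:AS} to \eqref{eq:Simon}, where the cancellation between $T_{uv}$ and $T_{vu}$ is discarded.

Finally, the continuous symmetry is essential in Lemmas \ref{L:Simon} and \ref{L:MW}. For the one-component and anisotropic models also treated in \cite{FR17}, our argument gives no improvement of the linear bound.

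\end{document}
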